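\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\dom}{\mathrm{dom}}

\title{Online Hitting Set for Axis-Aligned Cubes:\\ A Threshold Between Dimensions Four and Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $n$ points in $\IR^d$ is fixed, axis-aligned cubes of arbitrary sizes arrive one by one, and each cube must be hit on arrival by an irrevocably chosen point. The general bound on the competitive ratio is $O(\log^2 n)$. De, Singh, and T\'oth achieved $O(\log n)$ in the plane and asked what happens in higher dimensions. We determine the randomized competitive ratio in every fixed dimension up to powers of $\log\log n$. For $d\le 4$, we give an $O(\log n\,(\log\log n)^5)$-competitive algorithm, although in $\IR^4$ the integrality gap alone can be logarithmic. For $d\ge 5$, we prove that every algorithm, even a randomized one with unlimited running time, has competitive ratio $\Omega(\log^2 n/(\log\log n)^7)$. The lower bound also holds for unit cubes and for half-spaces in $\IR^6$.
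\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \defn{online geometric hitting set} problem consists of a set $P\subset\IR^d$ of $n$ points, known from the start, and a sequence of geometric objects, called \defn{requests}, each of which meets $P$. After each request, the algorithm must hold a set $H\subseteq P$ that meets all requests so far. It may enlarge $H$ but never shrink it. Let $\opt$ be the minimum size of a subset of $P$ that meets all requests. A randomized algorithm is \defn{$\rho$-competitive} if its final set satisfies $\IE|H|\le\rho\cdot\opt$ for every request sequence fixed in advance.

For the usual geometric objects in fixed dimension, the best competitive ratio lies between $\Omega(\log n)$ and $O(\log^2 n)$. The upper bound loses one logarithm in maintaining a fractional solution and another in rounding it, and it uses almost no geometry. The basic question is for which objects geometry can save one of these logarithms. We answer it, up to powers of $\log\log n$, for cubes in every dimension. All cubes and boxes in this paper are closed and axis-aligned.

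\subsection{Related Previous Work}

Alon et al.~\cite{AAABN} gave a deterministic $O(\log n\log m)$-competitive algorithm for any known system of $m$ sets on $n$ elements, and showed that this is nearly optimal for deterministic algorithms. Korman~\cite{Korman} proved a conditional lower bound for efficient randomized algorithms. Unconditional randomized lower bounds were found recently by Doron-Arad and Naor~\cite{DN} and, in nearly tight form, by Levin~\cite{Levin}. These constructions use abstract set systems.

In the geometric setting, Even and Smorodinsky~\cite{ES} obtained the ratio $\Theta(\log n)$ for intervals, half-planes, and unit disks. Khan et al.~\cite{KLRSW} treated squares on a bounded integer grid and proved a randomized $\Omega(\log n)$ lower bound. They observed that their methods do not appear to reach cubes in $\IR^3$. De, Singh, and T\'oth~\cite{DST} achieved $O(\log n)$ for arbitrary squares and arbitrary point sets, and asked whether the same is possible for cubes in constant dimension $d$, in particular for $d=3$. Zhou, Cao, and Zhang~\cite{ZCZ} gave a randomized $O(\log n)$-competitive algorithm for disks and, more generally, for set systems with hereditarily sparse Delaunay graphs. Cubes in $\IR^3$ lack this property. Bhore, Gupta, and Kumar~\cite{BGK} announced bounds in terms of shallow-cell complexity and VC-dimension, but that paper was retracted (see the account in~\cite{ZCZ}), and we do not use it.

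Offline rounding suggests a barrier in dimension four. Pach and Tardos~\cite{PT} showed that $\varepsilon$-nets for orthants in $\IR^4$ may need $\Omega(\frac1\varepsilon\log\frac1\varepsilon)$ points. Thus, for cubes in $\IR^4$, each of the two logarithmic losses is unavoidable when considered on its own.

\begin{table}[htb]
\centering\small
\begin{tabular}{||l|l|l||}
\hline
Objects & Lower bound & Upper bound\\
\hline\hline
Squares in $\IR^2$ & $\Omega(\log n)$~\cite{KLRSW} & $O(\log n)$~\cite{DST}\\
Disks in $\IR^2$ & $\Omega(\log n)$~\cite{ZCZ} & $O(\log n)$~\cite{ZCZ}\\
\hline\hline
Cubes in $\IR^3$ and $\IR^4$ & $\Omega(\log n)$~\cite{KLRSW} & $O(\log n\,(\log\log n)^5)$ [Thm.~\ref{thm:upper}]\\
Cubes in $\IR^d$, $d\ge5$ & $\Omega(\log^2 n/(\log\log n)^7)$ [Thm.~\ref{thm:lower}] & $O(\log^2 n)$~\cite{AAABN}\\
Unit cubes, half-spaces in $\IR^6$ & $\Omega(\log^2 n/(\log\log n)^7)$ [Cor.~\ref{cor:lower}] & $O(\log^2 n)$~\cite{AAABN}\\
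\hline
\end{tabular}
\caption{Randomized competitive ratios for $n$ points. The last three rows contain the new bounds.}
\label{tab:results}
\end{table}

\subsection{Our Contribution}

We show that the two logarithms do not multiply in dimension four, and that they do in dimension five; see Table~\ref{tab:results}.

\begin{theorem}\label{thm:upper}
For $d\le4$, there is a randomized $O(\log n\,(\log\log n)^5)$-competitive algorithm for the online hitting set problem for any $n$ points in $\IR^d$ and cubes of arbitrary sizes.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $d\ge5$ and all sufficiently large $n$, there is a set of $n$ points in $\IR^d$ on which every randomized algorithm for hitting cubes online has competitive ratio $\Omega(\log^2 n/(\log\log n)^7)$.
\end{theorem}

Hence the optimal ratio is $(\log n)^{1+o(1)}$ for $d\le4$ and $(\log n)^{2-o(1)}$ for $d\ge5$. This answers the question of~\cite{DST} negatively for all $d\ge5$. For $d=3$ and $d=4$, it gives a positive answer up to the factor $(\log\log n)^5$, which we have not been able to remove.

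\smallskip\noindent\defn{Technical highlights.}
Let $L=\Theta(\log n)$, and let $p$ be a point of an optimal solution. Our algorithm raises weights multiplicatively, as in~\cite{AAABN}, but samples points at rate only $O(\log L)$. It compares each request containing $p$ with one of a few earlier ones. Suppose that the new boundary is about $t$ dyadic levels closer to $p$ than the old one. Two things follow. First, only $O(t+\log L)$ bits must be learned to find a substitute for $p$, so weights may grow as slowly as a factor $1+t/L$ per request. Second, the substitute lies in one of roughly $L/t$ windows in which the earlier request certifies that little weight dominates it. Such certified weight behaves like a three-dimensional instance, and it can be sampled at the low rate. The factors $t/L$ and $L/t$ cancel.

For the lower bound, we use four coordinates to encode queries about a hidden random polynomial, in a variant of the rectangle system of Pach and Tardos~\cite{PT}. Each step reveals a few coefficients, yet it forces new purchases throughout the instance. The fifth coordinate periodically makes half of the earlier purchases useless.

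\smallskip\noindent\defn{Organization.}
Section~\ref{sec:pre} reduces cubes to simpler ranges. Section~\ref{sec:prop} develops the geometric lemma behind the sampling step. Sections~\ref{sec:alg} and~\ref{sec:lower} prove Theorems~\ref{thm:upper} and~\ref{thm:lower}, respectively. Section~\ref{sec:gen} treats other objects, and Section~\ref{sec:concl} lists open problems.

\section{Notation and Preliminaries}\label{sec:pre}

Logarithms are base $2$. For a weight function $w$ on a finite set $X$, we write $w(A)$ for the total weight of $A\cap X$.

\medskip\noindent\defn{Dyadic boxes and pieces.}
Let $L$ be a sufficiently large power of two, and let $U=\{0,\dots,2^L-1\}$. For $0\le\ell\le L$, partition $U$ into $2^\ell$ equal intervals, the \defn{dyadic intervals} of \defn{level} $\ell$. The one containing $a$ is denoted by $D_\ell(a)$. A \defn{dyadic box} is a product $Z=Z_1\times\dots\times Z_4$ of dyadic intervals. A \defn{slab} of level $s$ is a set $\{x\in U^4:x_4\in M\}$, where $M$ is a dyadic interval of level $s$.

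A \defn{piece} is given by a slab $S$ and an \defn{apex} $\xi\in S$. It is the set
\[
R=\{x\in S: x_j>\xi_j\text{ for }j=1,\dots,4\},
\]
and its level is that of $S$. For $x\in R$, let $a_j(R,x)$ be the smallest $\ell$ with $\xi_j\notin D_\ell(x_j)$. The \defn{cell} of $x$ in $R$ is the dyadic box
\[
Z(R,x)=\prod_{j=1}^4 D_{a_j(R,x)}(x_j).
\]
A cell is determined by its four levels, so the cells partition $R$ into at most $L^4$ boxes. A dyadic interval that contains both $\xi_j$ and $x_j$ also contains the $j$th side of $Z(R,x)$.

\medskip\noindent\defn{From cubes to pieces.}
We use several depth-first orders of a quadtree, in the spirit of Chan, Har-Peled, and Jones~\cite{CHJ}.

\begin{lemma}\label{lem:orders}
For a finite set $P\subset\IR^d$, there are linear orders $\prec_{\varepsilon,i}$ on $P$, indexed by $\varepsilon\in\{\pm1\}^d$ and $1\le i\le d$, such that the points of $P$ in any cube form a union of at most $3^dd$ sets of the form
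\[
\{x\in I:\varepsilon_jx_j\ge c_j\text{ for all }j\ne i\},\qquad\text{where $I$ is an interval of $\prec_{\varepsilon,i}$.}
\]
\end{lemma}

\begin{proof}
Translate $P$ into the positive orthant. Consider the half-open grid cubes of side length $2^h$, $h\in\mathbb Z$, in the nonnegative orthant. Each has $2^d$ children, indexed by $\beta\in\{0,1\}^d$, where $\beta_j=1$ denotes the upper half in coordinate $j$. Order the children lexicographically, first by $\varepsilon_i\beta_i$ and then by the numbers $-\varepsilon_j\beta_j$ for $j\ne i$. Define $\prec_{\varepsilon,i}$ by comparing two points in the smallest grid cube that contains both.

A cube of side length in $[2^h,2^{h+1})$ meets at most $3^d$ grid cubes $Q$ of side length $2^h$. Within $Q$, it imposes at most one inequality per coordinate. Its intersection with $Q$ is therefore
\[
O=\{x\in Q:\varepsilon_jx_j\ge\varepsilon_j\kappa_j\text{ for all }j\}
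\]
for some $\varepsilon$ and some $\kappa\in Q$. We claim that $O=\bigcup_i O_i$, where
\[
O_i=\{x\in Q: x\succeq_{\varepsilon,i}\kappa\text{ and }\varepsilon_jx_j\ge\varepsilon_j\kappa_j\text{ for all }j\ne i\}.
\]
For $x\ne\kappa$, let $\beta$ and $\beta'$ index the children containing $x$ and $\kappa$ in their smallest common grid cube. If $x\in O$, choose $i$ with $\beta_i\ne\beta_i'$. Then $\varepsilon_i\beta_i>\varepsilon_i\beta'_i$, so $x\in O_i$. Conversely, if $x\in O_i$, then $\varepsilon_j\beta_j\ge\varepsilon_j\beta'_j$ for all $j\ne i$. So $x\succ_{\varepsilon,i}\kappa$ forces $\varepsilon_i\beta_i>\varepsilon_i\beta'_i$, and $x\in O$. Finally, the points of $Q$ that are $\succeq_{\varepsilon,i}\kappa$ form an interval of the order.
\end{proof}

\begin{lemma}\label{lem:copies}
Let $P$ be a set of $n$ points in $\IR^4$. For some $L=\Theta(\log n)$, there is a set $X\subset U^4$ with $|X|<2^L$, consisting of $128$ \defn{copies} of each point of $P$, with the following property. Every cube has an associated collection of $O(1)$ pieces, and a point of $P$ lies in the cube if and only if one of its copies lies in one of these pieces.
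\end{lemma}

\begin{proof}
Let $\nu=\lceil\log(n+2)\rceil$, and take $L\ge\nu+7$. For each of the $64$ orders in Lemma~\ref{lem:orders}, make a copy of $P$. Its first three coordinates are the ranks, in $\{1,\dots,n\}$, of $\varepsilon_jx_j$ for $j\ne i$, with ties broken arbitrarily. Its fourth coordinate is the rank in $\prec_{\varepsilon,i}$. Make a second copy by applying $x_4\mapsto2^\nu-1-x_4$ to the first.

Each set in Lemma~\ref{lem:orders} is now described by three strict lower bounds and a condition $a<x_4<b$, where $0\le a<b<2^\nu$. Halve the smallest dyadic interval containing $a$ and $b$. The part of the set in the left half is a piece in the first copy, and the part in the right half is a piece in the second copy. Finally, translate the $128$ copies into disjoint dyadic intervals of length $2^\nu$ along the fourth coordinate.
\end{proof}

\noindent\defn{The backup algorithm.}
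Cubes define $m=n^{O(1)}$ subsets of $P$. On this set system, the deterministic algorithm of Alon et al.~\cite{AAABN} is $O(\log n\log m)$-competitive. Moreover, any family of at most $m$ sets has a hitting set of size at most $1+\ln m$ times the fractional optimum~\cite{Lovasz}. We use these two facts in the following form.

\begin{lemma}\label{lem:backup}
Suppose that $\varphi\colon X\to\IR_{\ge0}$, and that every request given to the algorithm of~\cite{AAABN} has a piece $R$ with $\varphi(R)\ge1$. Then this algorithm chooses $O(L^3\varphi(X))$ points.
\end{lemma}

\section{Pieces amid Windows}\label{sec:prop}

A single piece is a truly four-dimensional range. In this section we show that the part of it in which little weight dominates any cell can be covered by four sets from a family of nearly linear size.

\subsection{Octants}

An \defn{octant} is a set $[c_1,\infty)\times[c_2,\infty)\times[c_3,\infty)$. The next lemma is of the type introduced by Clarkson and Shor~\cite{CS}; random orders play a related role in~\cite{ZCZ}.

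\begin{lemma}\label{lem:octants}
Let $Y$ be a multiset of $m\ge1$ points in $\IR^3$.
\begin{enumerate}[label=(\alph*),nosep]
\item There are sets $V(y)\subseteq Y$, $y\in Y$, of total size $O(m\log 2m)$, such that every octant $O$ that meets $Y$ contains a point $y\in Y$ with $O\cap Y\subseteq V(y)$.
\item For $k\ge1$, octants define $O(k^2m)$ nonempty subsets of $Y$ of size at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O(y,y')$ be the smallest octant containing $y$ and $y'$. For each $y\in Y$ and each pair of coordinates, list the other points that are at least as large as $y$ in both coordinates, in nonincreasing order of the third coordinate. Among any two points, one appears in one of the three lists of the other. If $y'$ is the $h$th entry in a list of $y$, then $O(y,y')$ contains the first $h$ entries.

(a) Order $Y$ at random, and put $y'$ in $V(y)$ if $y$ is the first point of $Y\cap O(y,y')$. The first point of $O\cap Y$ has the required property. If $y'$ is the $h$th entry in a list of $y$, then each of the events $y'\in V(y)$ and $y\in V(y')$ has probability at most $1/h$. The expected total size is therefore at most $m+6m\sum_{h\le m}1/h$.

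(b) Draw arcs from each point to the first $k$ entries of each of its lists. Any two points in a set $O\cap Y$ of size at most $k$ are joined by an arc. Such a set is determined by at most three of its points, which attain the minimum coordinates. These points can be arranged as a directed path, and there are at most $m(1+3k+9k^2)$ paths with at most two arcs.
\end{proof}

\subsection{Windows and Shadows}

A \defn{window} consists of a \defn{direction} $i\in\{1,\dots,4\}$ and a set
\[
A=\{x\in U^4:x_i\in B,\ x_4\in M\},
\]
where $B$ and $M$ are dyadic intervals. Each dyadic box lies in $O(L^2)$ windows. The \defn{shadow} of a point $x\in A$ is
\[
\sh_A(x)=\{y\in A:y_j\ge x_j\text{ for all }j\ne i\}.
\]
The shadow $\sh_A(Z)$ of a dyadic box $Z\subseteq A$ is the shadow of its upper corner. Thus $\sh_A(Z)\subseteq\sh_A(x)$ for all $x\in Z$.

Let $v(\ell)$ be the largest power of two dividing $\ell$, with $v(0)=L$. Consider a piece $R$ of level $s$ with apex $\xi$. The \defn{windows of $R$} are indexed by triples $(i,\ell,u)$ with $1\le i\le4$, $0\le\ell\le L$, and $0\le u\le\log L$. The window $(i,\ell,u)$ has direction $i$, and
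\[
B=D_\ell(\xi_i),\qquad M=D_{2^u\lceil s/2^u\rceil}(\xi_4).
\]
Its \defn{rate} is $\eta=v(\ell)/L$. We note three properties.
\begin{itemize}[nosep]
\item Every window of $R$ lies in the slab of $R$. The window $(4,0,0)$ is the slab itself and has rate~$1$.
\item Every cell of $R$ is contained in, or disjoint from, every window of $R$.
\item The rates of the windows of $R$ sum to $O(\log^2L)$, since $\sum_{\ell=0}^L v(\ell)=O(L\log L)$.
\end{itemize}

Fix a weight function $w^*\colon X\to\IR_{\ge0}$ of total weight at most $W$, and put $K=L^8$. A dyadic box $Z$ is \defn{large} if $w^*(Z)\ge1/(4L^4)$. A dyadic box $Z\subseteq A$ is \defn{open in $A$} if $w^*(\sh_A(Z))\le K$.

\begin{lemma}\label{lem:family}
There are a set $X_0\subseteq X$ of size $O(W/L^3)$ and a family $\mathcal F$ of at most $L^{O(1)}W$ subsets of $U^4$ with the following property. Let $R$ be a piece with $w^*(R)\le K$ and $R\cap X_0=\emptyset$, and let $A$ be a window of $R$. Then the large cells of $R$ that are open in $A$ can be covered by at most four members of $\mathcal F$, each contained in $R$.
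\end{lemma}

\begin{proof}
Each point lies in $(L+1)^4$ dyadic boxes. Hence there are $O(L^8W)$ large boxes, and $O(L^{10}W)$ pairs consisting of a window and a large box inside it. Likewise, a set of weight at most $K$ contains at most $K'=O(L^{16})$ large boxes.

Call a large box \defn{dominant in $A$} if it lies in the shadows of more than $L^{29}$ large boxes that are open in $A$. Each of these shadows contains at most $K'$ large boxes. So the number of pairs of a window and a box dominant in it is $O(L^{10}WK'/L^{29})=O(W/L^3)$. For each such pair, put one point of $X$ from the box into $X_0$.

\smallskip\noindent\textbf{Construction of $\mathcal F$.}
Fix a window $A$ with direction $i$, and let $\mathcal Z_A$ be the set of large boxes in $A$ that are not dominant in $A$. Represent each by its lower corner with coordinate $i$ deleted. Lemma~\ref{lem:octants}(a) gives sets $V(T)\subseteq\mathcal Z_A$, $T\in\mathcal Z_A$, of total size $O(L|\mathcal Z_A|)$. For every $T\in\mathcal Z_A$, add two kinds of sets to $\mathcal F$.
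\begin{enumerate}[label=(\roman*)]
\item Consider the at most $L^{29}$ large boxes $Z$ that are open in $A$ and satisfy $T\subseteq\sh_A(Z)$. For each $\xi\in U^4$, add the union of those whose lower corners exceed $\xi$ in all four coordinates. This gives $L^{O(1)}$ sets.
\item For each $j\ne i$ and each left endpoint $\rho$ of a dyadic interval containing $\min T_j$, consider the boxes $Z\in V(T)$ with $\min Z_j\ge\rho$. For each $\xi\in U^4$, select those whose lower corners exceed $\xi$ in the three coordinates other than $j$. If between $1$ and $K'$ boxes are selected, add their union. By Lemma~\ref{lem:octants}(b), this gives $L^{O(1)}|V(T)|$ sets in all.
\end{enumerate}
Summing over $T$ and $A$ yields $|\mathcal F|\le L^{O(1)}W$.

\smallskip\noindent\textbf{The covering property.}
Let $R$ and $A$ be as in the statement, and let $\xi$ be the apex of $R$. Assume that there is at least one cell to be covered. All cells to be covered belong to $\mathcal Z_A$, because $R$ avoids $X_0$. By Lemma~\ref{lem:octants}(a), they all belong to one set $V(T)$, where $\min T_j>\xi_j$ for every $j\ne i$.

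The cells $Z$ with $T\subseteq\sh_A(Z)$ are covered by the set of kind (i) for $\xi$. This set lies in $R$, since $A$ lies in the slab of $R$.

Any other cell $Z$ satisfies $\max Z_j>\min T_j$ for some $j\ne i$. Let $J$ be the largest dyadic interval that contains $\min T_j$ but not $\xi_j$, and let $\rho=\min J>\xi_j$. Both $Z_j$ and $J$ are maximal dyadic intervals avoiding $\xi_j$, so they are equal or disjoint. Hence $\min Z_j\ge\rho$, and $Z$ is selected in (ii) for the parameters $j$, $\rho$, and $\xi$. Every box selected for these parameters lies in $A$ and exceeds $\xi$ in all four coordinates, so it lies in $R$. In particular, at most $K'$ boxes are selected, and their union belongs to $\mathcal F$. Since $\rho$ depends only on $T$, $\xi$, and $j$, three sets of kind (ii) suffice.
\end{proof}

\section{Online Algorithm and Competitive Analysis}\label{sec:alg}

We now prove Theorem~\ref{thm:upper}. By appending zero coordinates to the points, we may assume that $d=4$. Let $X$ and $L$ be as in Lemma~\ref{lem:copies}.

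\subsection{Online Algorithm}

For each dyadic box that meets $X$, fix a point of $X$ in it as its \defn{representative}. For a cell $Z$ of a piece $R$, consider the shadow of $Z$ in the slab of $R$, taken with direction $4$. If this shadow meets $X$, fix a point $\dom(R,Z)$ of $X$ in it.

The algorithm maintains weights $w$ on $X$, initially all $2^{-L}$, and a list of \defn{stored} pieces, initially empty. A stored piece $G$ is \defn{active} as long as $w(G)\le L^3$. Given a piece $R$ and a window $A$ of $R$, a point $x\in X\cap R\cap A$ is \defn{exposed} if
\begin{enumerate}[label=(E\arabic*),nosep]
\item $\sh_A(Z(R,x))$ contains no point of $X$, or
\item $\sh_A(x)$ is contained in an active stored piece.
\end{enumerate}
The piece $R$ is \defn{heavy} if $w(R)\ge L$, or if the exposed points in one of its windows have total weight at least $1$. A request is \defn{light} if none of its pieces is heavy when it arrives.

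At the start, draw independent exponential variables $\theta_x$ of mean $1$ for $x\in X$. Let $\gamma=c\log L$, where $c$ is a sufficiently large constant. A request is processed as follows.
\begin{enumerate}
\item Suppose that the request is light. Add one of its points to $H$. For each of its pieces $R$, make the following increments, all computed from the state at the arrival of the request.
\begin{enumerate}
\item Add $w(x)/L$ to the weight of every $x\in X\cap R$.
\item For each window of $R$, with rate $\eta$, add $\eta\,w(x)$ to the weight of every exposed point $x$.
\item For each cell $Z$ of $R$, add $L^{-4}$ to the weight of $\dom(R,Z)$, if it exists. Moreover, for each $t\in\{1,2,4,\dots,L\}$, subdivide $Z$ by descending $2t$ levels in every coordinate (stopping at level $L$). Add $2^{-8t}L^{-4}$ to the weight of the representative of each resulting box that meets $X$.
\end{enumerate}
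Store the pieces of the request. Then declare every $x\in X$ with $\theta_x\le\gamma\,w(x)$ \defn{sampled}, and add the corresponding point of $P$ to $H$.
\item If the request is not light and $H$ does not hit it, forward it to the backup algorithm of Lemma~\ref{lem:backup}, and add the points chosen by that algorithm to $H$.
\end{enumerate}

\subsection{Competitive Analysis}

Every request is hit. The weights, the stored pieces, and the set of light requests do not depend on the random choices. Let $N$ be the number of light requests. The first request is light, because initially $w(X)<1$. Let $w^*$ be the final weight function, and let $W=\max\{1,w^*(X)\}$.

\begin{lemma}\label{lem:growth}
\begin{enumerate}[label=(\alph*),nosep]
\item $W=O(N\log^2L)$.
\item Once a point has weight at least $\omega\le1$, it lies in pieces of only $O(L\log(L/\omega))$ further light requests. It is exposed in a window of rate at least $\eta$ in only $O(\eta^{-1}\log(2/\omega))$ further light requests.
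\item For every $k>0$, only $O(L^2W/k)$ stored pieces $G$ satisfy $w^*(G)>k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a piece that is not heavy, Steps 1(a), 1(b), and 1(c) add total weight at most $1$, $O(\log^2L)$, and $O(\log L)$, respectively. This proves (a).

A point in a piece of a light request has weight below $L$, and its weight is multiplied by at least $1+1/L$. If it is exposed in a window of rate at least $\eta$, then its weight is below $1$ and is multiplied by at least $1+\eta$. This proves (b).

Taking $\omega=2^{-L}$ in (b), each point lies in $O(L^2)$ stored pieces. Hence $\sum_Gw^*(G)=O(L^2W)$, which proves (c).
\end{proof}

\begin{lemma}\label{lem:light}
$N=O(\opt\cdot L\log^2L)$.
\end{lemma}

\begin{proof}
By parts (a) and (c) of Lemma~\ref{lem:growth}, the number of stored pieces that ever become inactive is $O(N\log^2L/L)$, which is at most $N/2$ for large $L$. Discard their requests. For each remaining light request, choose a piece that contains a copy of a point of a fixed optimal solution, and assign the piece to that copy. There are $128\cdot\opt$ such copies. Fix one of them, $p$, and let $\mathcal R$ be the sequence of pieces assigned to it. Each of these pieces stays active forever once it is stored. It suffices to prove that $|\mathcal R|=O(L\log^2L)$.

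If $R\in\mathcal R$ and $\dom(R,Z(R,p))$ does not exist, then $p$ is exposed by (E1) in the window $(4,0,0)$ of $R$. By Lemma~\ref{lem:growth}(b), there are $O(L)$ such pieces. Remove them from $\mathcal R$, and let $G$ be the first remaining piece, if there is one. Let $\sigma$ be the level of $G$, and let $S_\lambda$ denote the slab of level $\lambda$ that contains $p$. Put
\[
\Lambda=\{0\}\cup\{2^u\lfloor\sigma/2^u\rfloor:0\le u\le\log L\}.
\]
For $\lambda\in\Lambda$, let $G_\lambda$ be the first piece in $\mathcal R$ of level at most $\lambda$, if there is one. The slab of $G_\lambda$ contains $S_\lambda$, and $G_\sigma=G$. Set these $O(\log L)$ pieces aside. Let $R$ be any other piece of $\mathcal R$, with level $s$ and apex $\xi$.

\smallskip\noindent\textbf{Case 1: $s<\sigma$ and $\xi\notin S_\sigma$.}
The slab $S_\sigma$ lies in the slab of $R$. Since $p_4>\xi_4$, every point of $S_\sigma$ exceeds $\xi$ in the fourth coordinate. The point $\dom(G,Z(G,p))$ lies in $S_\sigma$ and is at least as large as $p$ in the first three coordinates. Therefore it lies in $R$. It received weight $L^{-4}$ when $G$ was stored, so by Lemma~\ref{lem:growth}(b), this case occurs $O(L\log L)$ times.

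\smallskip\noindent\textbf{Case 2: $s\ge\sigma$ or $\xi\in S_\sigma$.}
We first find $\lambda\in\Lambda$ and $u$ such that $G_\lambda$ precedes $R$, and the slab of level $2^u\lceil s/2^u\rceil$ containing $\xi$ also contains $p$ and lies in $S_\lambda$.
\begin{itemize}[nosep]
\item If $s\ge\sigma$, take $\lambda=\sigma$ and $u=0$.
\item If $s=0<\sigma$, take $\lambda=0$ and $u=0$.
\item If $0<s<\sigma$, let $\lambda$ be the integer in $[s,\sigma]$ that maximizes $v(\lambda)$, and let $2^u=v(\lambda)$. Then $\lambda$ is the only multiple of $2^u$ in $[s,\sigma]$, so $\lambda=2^u\lceil s/2^u\rceil=2^u\lfloor\sigma/2^u\rfloor$. The slab in question is $S_\lambda$, because $\xi\in S_\sigma\subseteq S_\lambda$.
\end{itemize}
In the last two cases $s\le\lambda$, so $G_\lambda$ exists and precedes $R$.

Now measure how much closer to $p$ the boundary has moved, by setting
\[
\tau=\max_j\bigl(a_j(R,p)-a_j(G_\lambda,p)\bigr).
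\]
Let $t$ be the smallest number in $\{1,2,4,\dots,L\}$ with $\tau\le2t$. In Step 1(c) for $G_\lambda$, this $t$ produced a box containing $p$. Let $x$ be the representative of that box. The point $x$ depends only on $\lambda$ and $t$, it has weight at least $2^{-8t}L^{-4}$ once $G_\lambda$ is stored, and
\[
x\in Z(R,p)\cap Z(G_\lambda,p).
\]

If $t=1$, we use only that $x\in R$. By Lemma~\ref{lem:growth}(b), this occurs $O(L\log L)$ times for each $\lambda$.

If $t\ge2$, then $\tau>t$. So there are a coordinate $i$ and a multiple $\ell$ of $t$ with
\[
a_i(G_\lambda,p)\le\ell<a_i(R,p).
\]
The second inequality gives $D_\ell(\xi_i)=D_\ell(p_i)$. By the first, this interval lies in the $i$th side of $Z(G_\lambda,p)$. Let $A$ be the window $(i,\ell,u)$ of $R$, whose rate is at least $t/L$. It contains $p$, hence also $Z(R,p)$ and $x$.

We claim that $\sh_A(x)\subseteq G_\lambda$. Indeed, a point $y$ of this shadow lies in $S_\lambda$, and thus in the slab of $G_\lambda$. It exceeds the apex of $G_\lambda$ in coordinate $i$, because $y_i\in D_\ell(p_i)$. It does so in every other coordinate $j$, because $y_j\ge x_j$ and $x\in G_\lambda$. Therefore $x$ is exposed in $A$ by (E2). By Lemma~\ref{lem:growth}(b), this occurs $O\bigl((L/t)(t+\log L)\bigr)$ times for each pair $(\lambda,t)$.

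Summing over the powers of two $t\le L$ gives $O(L\log L)$ for each $\lambda$. Since $|\Lambda|=O(\log L)$, the lemma follows.
\end{proof}

It remains to show that the low sampling rate leaves little work for the backup algorithm. Oversampling mildly and repairing the rare failures is a standard approach to small nets; see, e.g.,~\cite{AES}.

\begin{lemma}\label{lem:repair}
The backup algorithm chooses $O(W)$ points in expectation.
\end{lemma}

\begin{proof}
We construct a function $\varphi$ for Lemma~\ref{lem:backup} with $\IE\,\varphi(X)=O(W/L^3)$. Apply Lemma~\ref{lem:family} to $w^*$ to obtain $X_0$ and $\mathcal F$, which are not random.

Call a stored piece $G$ \defn{crowded} if $w^*(G)>K=L^8$. For such a piece, consider the last request at whose arrival $G$ was stored and active. Let $w_G$ be the restriction to $G$ of the weights at that time, or zero if there is no such request. Let $\psi$ be the sum of the functions $w_G$ over all crowded pieces. As $w_G(X)\le L^3$, Lemma~\ref{lem:growth}(c) gives $\psi(X)=O(W/L^3)$.

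Say that $F\in\mathcal F$ \defn{fails} if it contains no sampled point at the end of the first light request after which $w(F)\ge1/16$. Define the failure of a piece in the same way, with $L$ in place of $1/16$. These times are not random. So the failure probabilities are at most $e^{-\gamma/16}$ and $e^{-\gamma L}$, respectively. Let $X_1$ contain one point of $X$ from each failing set. We have $|\mathcal F|\le L^{O(1)}W$, and there are at most $(L+1)2^{4L}$ possible pieces. Hence $\IE|X_1|=O(W/L^3)$ if the constant $c$ is large enough. Define
\[
\varphi=w^*/K+2\psi+\mathbf 1_{X_0\cup X_1}.
\]

Let $R$ be a heavy piece of a forwarded request, and let $w$ denote the weights at its arrival. Then $R$ contains no sampled point at that time. Suppose, for a contradiction, that $\varphi(R)<1$. This means that $w^*(R)<K$, that $\psi(R)<1/2$, and that $R$ avoids $X_0\cup X_1$.

If $w(R)\ge L$, then $R$ has failed and meets $X_1$, which is impossible. So $R$ has a window $A$ whose exposed points have weight at least $1$. A point $x$ that satisfies (E2) with a crowded piece has $w(x)\le\psi(x)$. The other exposed points therefore have weight more than $1/2$. Each of them lies in a cell that is open in $A$: the shadow of its cell either misses $X$ or lies in a piece that is not crowded. The cells of $R$ that are not large have total weight at most $1/4$. Hence the large open cells have current weight more than $1/4$.

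By Lemma~\ref{lem:family}, some $F\in\mathcal F$ satisfies $F\subseteq R$ and $w(F)>1/16$. Since $F$ contains no sampled point, it has failed, and again $R$ meets $X_1$. Thus $\varphi(R)\ge1$, and Lemma~\ref{lem:backup} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Light requests contribute $N$ points directly. The expected number of sampled points is at most $\gamma W$. By Lemmas~\ref{lem:growth}--\ref{lem:repair},
\[
\IE|H|\le N+\gamma W+O(W)=O(N\log^3L)=O(\opt\cdot L\log^5L).\qedhere
\]
\end{proof}

\section{A Lower Bound in Dimension Five}\label{sec:lower}

We prove Theorem~\ref{thm:lower} by constructing a distribution on request sequences that is hard for every deterministic algorithm. The notation of this section is independent of the previous ones.

We use the binary-tree amplification of Korman~\cite{Korman}; see also~\cite{Levin}. As in~\cite{DN}, each step presents a whole batch of requests that the hidden solution is guaranteed to hit. The new difficulty is that the fifth coordinate merely duplicates a fixed four-dimensional instance. A single hidden solution of that instance must serve all phases, and it must still surprise the algorithm in every step.

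\subsection{A Hidden Polynomial}

Let $q$ be a large prime, let $h=\lceil\log q\rceil$, and let $r$ be a prime with $h^2\le r\le2h^2$. There will be $D=qh^7$ \defn{phases} of $rq$ \defn{steps} each. For large $q$, we have $r\le q$, and the total number of steps is at most $q^3\le r^h$.

Assign to each step $j$ a different polynomial of degree less than $h$ over $\IF_r$, and let $S_j\subset\IF_r^2$ be its graph. Then $|S_j|=r$, and $|S_j\cap S_{j'}|<h$ for $j\ne j'$. This is the design of Nisan and Wigderson~\cite{NW}. Let $V=\IF_q^{r^2}$, with coordinates indexed by $\IF_r^2$, and let $u_j\in V$ be the indicator vector of $S_j$. For $h\le e<r$, let $\mu_{j,e}$ be the product of a fixed set of $e$ coordinates from $S_j$. Choose independent uniform coefficients $b_{j,e}\in\IF_q$, write $b_j=(b_{j,e})_e$, and define $f\colon V\to\IF_q$ by
\[
f=\sum_j\sum_{e=h}^{r-1}b_{j,e}\,\mu_{j,e}.
\]
As in the local decoding of Reed--Muller codes, we restrict $f$ to lines. Let $C\subset\IF_q^r$ consist of the evaluations at $0,\dots,r-1$ of all polynomials of degree less than $h$. For $g\in V$, define the coset
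\[
C_j(g)=\bigl(f(g+yu_j)\bigr)_{y=0}^{r-1}+C.
\]

\begin{lemma}\label{lem:coset}
The coset $C_j(g)$ depends on the random coefficients only through $b_j$. It is uniformly distributed over the $q^{r-h}$ cosets of $C$.
\end{lemma}

\begin{proof}
As a polynomial in $y$, the expression $\mu_{j',e}(g+yu_j)$ has degree less than $h$ if $j'\ne j$, and it is monic of degree $e$ if $j'=j$. The latter polynomials form a basis of the polynomials of degree less than $r$ modulo those of degree less than $h$. Evaluation at $r$ distinct points identifies this quotient with $\IF_q^r/C$.
\end{proof}

\subsection{Tiles and Queries}

Let $m=rq$. Identify the \defn{positions} $s=1,\dots,m$ with the pairs $(y_s,\alpha_s)\in\{0,\dots,r-1\}\times\IF_q$. Let $\Gamma$ be the group $V\times\mathbb Z_2$. A \defn{query} is a pair $(x,x')\in\Gamma^m\times\Gamma^m$.

A \defn{tile} with \defn{label} $(s,g)$, where $g\in V$, is the set of all queries with prescribed entries $x_1,\dots,x_s$ and $x'_s,\dots,x'_m$, where the prescription satisfies $x_s-x'_s=(g,0)$. A tile is determined by its label and its \defn{state}
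\[
(x_1,\dots,x_{s-1},x'_s,\dots,x'_m)\in\Gamma^m.
\]
So there are $Y=|\Gamma|^m$ tiles with each label, and $T=rq|V|Y$ tiles in all. A tile with label $(s,g)$ is \defn{correct} if $f(g)=\alpha_s$. Exactly $T/q$ tiles are correct.

A query $(x,x')$ is \defn{asked in step $j$} if there are $g\in V$ and $\beta_1,\dots,\beta_m\in\{0,1\}$ such that
\begin{equation}\label{eq:query}
x_s-x'_s=(g+y_su_j,\ \beta_s)\qquad\text{for all }s,
\end{equation}
and the sets $A_y=\{\alpha_s:y_s=y,\ \beta_s=1\}$ satisfy
\begin{equation}\label{eq:avoid}
(A_0\times\dots\times A_{r-1})\cap C_j(g)=\emptyset.
\end{equation}
By Lemma~\ref{lem:coset}, the queries asked in step $j$ depend only on $b_j$.

Every asked query lies in a correct tile. Indeed, \eqref{eq:avoid} implies that $f(g+yu_j)\notin A_y$ for some $y$. The position $s=(y,f(g+yu_j))$ then has $\beta_s=0$, so the query lies in a tile with label $(s,g+yu_j)$, and this tile is correct.

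\begin{lemma}\label{lem:step}
Fix a step $j$ and a set $\mathcal H$ of at most $T/64$ tiles. In expectation over $b_j$, at least $T/(4rq)$ tiles must be added to $\mathcal H$ in order to cover all queries asked in step $j$.
\end{lemma}

\begin{proof}
For each $(g,x')\in V\times\Gamma^m$, we construct a query $(x,x')$ that satisfies~\eqref{eq:query} and lies in no tile of $\mathcal H$. The construction does not depend on $b_j$.

Suppose that $x_1,\dots,x_{s-1}$ have been defined, and let $z=(x_1,\dots,x_{s-1},x'_s,\dots,x'_m)$ be the current state. Its \defn{twin} is obtained by flipping the $\mathbb Z_2$-component of entry $s$. Consider the two tiles with label $(s,g+y_su_j)$ whose states are $z$ and its twin. Set $\beta_s=1$ if at least one of them is in $\mathcal H$, and $\beta_s=0$ otherwise. Define $x_s$ by~\eqref{eq:query}. The resulting query lies in a tile of position $s$ only if $\beta_s=0$, and that tile is not in $\mathcal H$.

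Twins receive the same bit $\beta_s$. Hence, for fixed $g$, the passage from one state to the next is a permutation of $\Gamma^m$. This has two consequences.

First, no tile contains two of the $|V|Y$ constructed queries. The label of the tile determines $g$, and its state then determines $x'$.

Second, if $(g,x')$ is uniformly random, then each of the two tiles examined at position $s$ is uniform among the $|V|Y$ tiles of that position. The average of $\sum_s\beta_s=\sum_y|A_y|$ is therefore at most $2|\mathcal H|/(|V|Y)\le rq/32$. So at least half of the constructed queries satisfy $\sum_y|A_y|\le rq/16$, and hence $\prod_y|A_y|\le(q/16)^r$. By Lemma~\ref{lem:coset}, such a query violates~\eqref{eq:avoid} with probability at most
\[
\frac{(q/16)^r}{q^{r-h}}=\frac{q^h}{16^r}\le\frac{2^{h^2}}{2^{4h^2}}\le\frac12.
\]
In expectation, at least $|V|Y/4=T/(4rq)$ of the constructed queries are thus asked, and each of them needs its own new tile.
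\end{proof}

\subsection{Realization by Cubes}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Number the vectors $x\in\Gamma^m$ lexicographically, starting from the first entry. Number the vectors $x'\in\Gamma^m$ lexicographically, starting from the last entry. Queries become points in the plane, and every tile becomes a rectangle $I\times J$. As in~\cite{PT}, the tile contains $(x,x')$ if and only if
\[
(\max I,\,-\min I,\,\max J,\,-\min J)\ \ge\ (x,\,-x,\,x',\,-x')
\]
in every coordinate. Apply one increasing affine map to all these numbers so that they lie in $[0,1/2)$. For every tile and every $z\in\{0,\dots,2^D-1\}$, let $P$ contain the point whose first four coordinates are the left-hand side above and whose fifth coordinate is $z$. Thus $n=2^DT$.

The adversary maintains a \defn{current interval} $\{z_0,\dots,z_0+k-1\}$, initially $\{0,\dots,2^D-1\}$. In step $j$, for every query $(x,x')$ asked in that step, it requests the cube with lowest vertex $(x,-x,x',-x',z_0)$ and side length $k-1/2$. This cube contains exactly the points whose tile contains the query and whose fifth coordinate is in the current interval. After each phase, the adversary discards a uniformly random half (left or right) of the current interval.

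After the last phase, a single value $z$ remains. The points with this fifth coordinate whose tiles are correct hit all requests. Hence $\opt\le T/q$.

Fix a deterministic algorithm and a phase. Let $\mathcal H$ be the set of tiles for which the algorithm has chosen a point with fifth coordinate in the current interval. This set grows during the phase, and at the start of step $j$ it is independent of $b_j$. We claim that its expected size at the end of the phase is at least $T/128$. This is clear if the size exceeds $T/64$ with probability at least $1/2$. Otherwise, Lemma~\ref{lem:step} applies in each of the $rq$ steps with probability at least $1/2$, and the expected size is at least
\[
rq\cdot\frac12\cdot\frac{T}{4rq}=\frac T8.
\]

The half discarded after the phase therefore holds at least $T/256$ chosen points in expectation. The discarded halves are disjoint, so $\IE|H|\ge DT/256$. By averaging, every randomized algorithm has a request sequence on which its expected cost is at least $qD/256=q^2h^7/256$ times the optimum.

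Finally, $\log T=O(m\log|\Gamma|)=O(rq\cdot r^2h)=O(qh^7)$. Hence $\log n=\Theta(qh^7)$ and $\log\log n=\Theta(h)$, and the ratio is $\Omega(\log^2n/(\log\log n)^7)$. For other values of $n$, take the largest admissible prime $q$, apply Bertrand's postulate, and add points outside all requests. For $d>5$, append zero coordinates.
\end{proof}

\section{Generalizations to Other Objects}\label{sec:gen}

The algorithm uses only two properties of cubes: they define polynomially many subsets, and each is a union of $O(1)$ pieces on $O(1)$ copies of the points. This gives the following extensions.

\begin{corollary}\label{cor:upper}
\begin{enumerate}[label=(\alph*),nosep]
\item The bound of Theorem~\ref{thm:upper} holds for orthants in $\IR^4$, and for boxes of bounded aspect ratio in $\IR^d$ with $d\le4$.
\item Suppose that $m$ cubes in $\IR^3$ are given, and points that must be covered arrive online. This online set cover problem has a randomized $O(\log m\,(\log\log m)^5)$-competitive algorithm.
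\end{enumerate}
\end{corollary}

\begin{proof}
(a) On a finite point set, an orthant can be replaced by a large cube. A box of bounded aspect ratio is a union of $O(1)$ cubes.

(b) Choose one point from each of the $m^{O(1)}$ classes of points that lie in the same input cubes, and apply Lemma~\ref{lem:orders} to the chosen points. Each cube becomes a union of $O(1)$ sets. Each set is specified by one of the $24$ orders, the two ends of an interval, and two thresholds, so it can be viewed as a point in $\IR^4$. For a fixed order, the sets containing a given point form an orthant in this parameter space. Pass to ranks, and place the parameter points of different orders in disjoint slabs. Each request is now a union of at most $24$ pieces, on $O(1)$ copies of each cube.
\end{proof}

\begin{corollary}\label{cor:lower}
The bound of Theorem~\ref{thm:lower} holds for orthants, for unit cubes, and for half-spaces in $\IR^6$.
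\end{corollary}

\begin{proof}
Replace the fifth coordinate $z$ by the pair $(z,-z)$. Every request becomes an orthant. After shrinking the point set, orthants can be replaced by unit cubes. For half-spaces, we use an exponential stretching as in~\cite{PT}. Pass to integer ranks, and map a point $(v_1,\dots,v_6)$ to $(7^{-v_1},\dots,7^{-v_6})$. For integers $c_1,\dots,c_6$, we have $v_i\ge c_i$ for all $i$ if and only if $\sum_i7^{c_i}7^{-v_i}\le6$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Up to powers of $\log\log n$, the randomized competitive ratio for hitting cubes is $\log n$ in dimensions at most four and $\log^2n$ in all higher dimensions. Dimensions four and five both have logarithmic integrality gaps, so the online threshold is not explained by the offline one.

Several questions remain. Is the ratio exactly $\Theta(\log n)$ for $d=3$? A positive answer would also cover rectangles of arbitrary aspect ratio in the plane: if the points have coordinates in $\{1,\dots,n\}$, then under the map $(x,y)\mapsto(x,-x,ny)$, every rectangle can be replaced by a cube. Can Theorem~\ref{thm:upper} be matched by a deterministic algorithm? Our analysis samples against a family $\mathcal F$ that depends on the entire request sequence, so the usual derandomization by a potential function does not apply directly. Finally, our results leave a gap of almost a factor of $\log n$ for arbitrary boxes in $\IR^4$ and for unit cubes in $\IR^5$.

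\end{document}
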